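\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Summability, duality and quasi-reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghara, Mashreghi and Ransford showed that a summability method converges for the biorthogonal expansions in a Banach space $X$ if and only if its adjoint converges on the closed span of the coefficient functionals, provided that some method is already known to converge in $X$. We determine exactly when this proviso can be removed. For every non-trivial method and every separable $X$, the equivalence holds for all Markushevich bases if and only if $X$ is quasi-reflexive. It fails for all methods on a single Markushevich basis if and only if $X$ contains a complemented copy of $\ell^1$. We also show that the reflexivity hypothesis in their theorem is necessary, by extending Zippin's theorem on shrinking bases to arbitrary summability methods.
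\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $X$ be a separable Banach space with a Markushevich basis $(e_k,\psi_k)_{k\ge0}$, and let $Z$ be the closed span of the functionals $\psi_k$. For instance, $X$ might be a space of holomorphic functions on the unit disk $\DD$ in which polynomials are dense, with $e_k=z^k$ and with $\psi_k$ the $k$-th Taylor coefficient. Elements $x\in X$ and $\phi\in Z$ have formal expansions
\[
x\sim\sum_k\langle x,\psi_k\rangle e_k,
\qquad
\phi\sim\sum_k\langle e_k,\phi\rangle\psi_k.
\]
The main equivalence theorem of Ghara, Mashreghi and Ransford \cite[Theorem~3.1]{GMR} says that a summability method sums all expansions of the first kind if and only if it sums all those of the second kind. It assumes that at least one method $A^0$ works in $X$. Under the further assumption that $X$ is reflexive, it allows $Z$ to be replaced by $X^*$.

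The existence of $A^0$ is a real restriction. It forces $X$ to have the bounded approximation property, and Ransford \cite{Ra} has shown that it can fail even for Taylor series in a de Branges--Rovnyak space. In this article we find the exact scope of both assumptions. The picture is as follows.

\begin{enumerate}[(1)]
\item The existence of $A^0$ can be replaced by the condition that $Z$ be norming, and without this condition no method works in $X$ (Theorem~\ref{T:equivalence}).
\item If $X$ is quasi-reflexive, then no condition is needed. In every other separable space, and for every non-trivial method, the equivalence fails for some bounded Markushevich basis. We can even arrange that $(\psi_k)$ is a Schauder basis of $Z$, while a prescribed non-zero vector lies outside the closed span of the terms of its own expansion (Theorem~\ref{T:quasi}).
\item The equivalence can fail for all non-trivial methods at once precisely when $X$ contains a complemented copy of $\ell^1$ (Theorem~\ref{T:l1}).
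\item If a method works for some system in a non-reflexive space $X$, then there is a system for which the same method works in $X$ but not in the norm of $X^*$ (Theorem~\ref{T:reflexive}).
\end{enumerate}

Item (1) is a modest refinement of the arguments of \cite{GMR}. Our main result is (2). Its closest predecessor is the theorem of Davis and Lindenstrauss \cite{DL} that the dual of a non-quasi-reflexive space contains a total subspace that is not norming. That theorem yields non-norming Markushevich bases (see \cite{HR}), but it does not provide a method that converges in $Z$, and without one the equivalence holds vacuously. The difficulty is to obtain convergence in $Z$ for a prescribed method, with no approximation property assumed of $X$.

In \S\ref{S:operator} we prove an operator-theoretic result, from which (1) is deduced in \S\ref{S:summability}. Items (2), (3) and (4) occupy \S\ref{S:quasi}, \S\ref{S:l1} and \S\ref{S:reflexive} respectively. Applications to bases and to Taylor series appear in \S\ref{S:applications}.

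\section{Operator theory}\label{S:operator}

Throughout, $X$ is an infinite-dimensional Banach space, real or complex, regarded as a subspace of $X^{**}$. In a duality pairing $\langle\cdot,\cdot\rangle$, the functional is written second. For a subspace $Z$ of $X^*$, set
\[
|x|_Z:=\sup\{|\langle x,\phi\rangle|:\phi\in Z,\ \|\phi\|\le1\}\qquad(x\in X).
\]
The subspace $Z$ is \emph{total} if this seminorm is a norm, and \emph{norming} if it is equivalent to the norm of $X$.

\begin{theorem}\label{T:operator}
Let $(T_n)_{n\ge0}$ be bounded operators on $X$. Let $Y\subset X$ be the closed span of a family of finite-dimensional subspaces invariant under every $T_n$, and let $Z\subset X^*$ be the norm-closed span of a family of finite-dimensional subspaces invariant under every $T_n^*$. Consider the statements:
\begin{enumerate}[\normalfont(i)]
\item $T_nx\to x$ weakly, for all $x\in X$;
\item $T_nx\to x$ in norm, for all $x\in X$;
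\item $T_n^*\phi\to\phi$ weak*, for all $\phi\in X^*$;
\item $T_n^*\phi\to\phi$ weak*, for all $\phi\in Z$;
\item $T_n^*\phi\to\phi$ in norm, for all $\phi\in Z$.
\end{enumerate}
Then {\rm(ii)$\Rightarrow$(i)$\Leftrightarrow$(iii)$\Rightarrow$(iv)$\Leftrightarrow$(v)}. Moreover:
\begin{enumerate}[\normalfont(1)]
\item If $Y=X$, then {\rm(iv)} holds if and only if $|T_nx-x|_Z\to0$ for all $x\in X$. In particular, if $Y=X$ and $Z$ is norming, then {\rm(i)--(v)} are equivalent.
\item If $T_n(X)\subset Y$ and $T_n^*(X^*)\subset Z$ for all $n$, then {\rm(i)} implies that $Y=X$ and that $Z$ is norming.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first assertion, only (iv)$\Rightarrow$(v) needs proof. If (iv) holds, then two applications of the uniform boundedness principle give $K:=\sup_n\|T_n^*|_Z\|<\infty$. On each of the finite-dimensional invariant subspaces that generate $Z$, weak* convergence is norm convergence. By linearity and density, (v) follows.

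(1) Assume (iv). Since $T_n^*(Z)\subset Z$, we have $|T_nx|_Z\le K\|x\|$ for all $x$ and $n$. Let $E$ be a finite-dimensional subspace invariant under every $T_n$, and let $x\in E$. The restrictions to $E$ of the functionals in the unit ball of $Z$ form a bounded set in a finite-dimensional space, so the convergence $\langle T_nx-x,\phi\rangle\to0$ is uniform on this ball. Thus $|T_nx-x|_Z\to0$, and this extends to all $x\in Y=X$ by linearity and density. The converse follows from the inequality $|\langle x,T_n^*\phi-\phi\rangle|\le|T_nx-x|_Z\|\phi\|$ for $\phi\in Z$.

(2) Assume (i). Then $Y=X$ because $Y$ is weakly closed. Also $K':=\sup_n\|T_n\|$ is finite, and
\[
|\langle x,\phi\rangle|=\lim_n|\langle x,T_n^*\phi\rangle|\le K'|x|_Z\|\phi\|\qquad(x\in X,\ \phi\in X^*).
\]
Hence $\|x\|\le K'|x|_Z$.
\end{proof}

\begin{remark}
The proof is adapted from that of \cite[Theorem~2.1]{GMR}. There the $T_n$ have finite rank, the invariant subspaces are the ranges of the $T_m$ and of the $T_m^*$, and $Z$ is required to be weak*-sequentially dense, which implies that it is norming \cite[Lemma~2.6]{GMR}.
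\end{remark}

\section{Summability}\label{S:summability}

\subsection{The set-up}

Let $(e_k,\psi_k)_{k\ge0}$ be a biorthogonal system in $X$, so that $\langle e_j,\psi_k\rangle=\delta_{jk}$. Write
\[
P_kx:=\langle x,\psi_k\rangle e_k,\qquad
Y:=\overline{\spn}\{e_k:k\ge0\},\qquad
Z:=\overline{\spn}\{\psi_k:k\ge0\},
\]
with closures in norm. The system is a \emph{Markushevich basis}, or \emph{M-basis}, if $Y=X$ and $Z$ is total. Every separable $X$ has one.

We call a scalar matrix $A=(a_{nk})_{n,k\ge0}$ \emph{admissible} for the system if $\sum_k|a_{nk}|\|P_k\|<\infty$ for each $n$, and we then set $S_n^A:=\sum_ka_{nk}P_k$. From now on, (i)--(vi) refer to the following statements:
\begin{enumerate}[\normalfont(i)]
\item $S_n^Ax\to x$ weakly, for all $x\in X$;
\item $S_n^Ax\to x$ in norm, for all $x\in X$;
\item $(S_n^A)^*\phi\to\phi$ weak*, for all $\phi\in X^*$;
\item $(S_n^A)^*\phi\to\phi$ weak*, for all $\phi\in Z$;
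\item $(S_n^A)^*\phi\to\phi$ in norm, for all $\phi\in Z$;
\item $(S_n^A)^*\phi\to\phi$ in norm, for all $\phi\in X^*$.
\end{enumerate}
In these terms, \cite[Theorem~3.1]{GMR} says that, if some admissible $A^0$ satisfies (ii), then (i)--(v) are equivalent for every admissible $A$, and so are (i)--(vi) if $X$ is reflexive.

\subsection{The equivalence for a fixed system}

\begin{theorem}\label{T:equivalence}
For every biorthogonal system and every admissible matrix, {\rm(iv)} and {\rm(v)} are equivalent, and each of {\rm(i), (ii), (iii)} is equivalent to the statement
\[
\text{{\rm(iv)} holds, $Y=X$, and $Z$ is norming.}
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:operator} to $T_n:=S_n^A$, using the lines spanned by the $e_k$ and by the $\psi_k$. Admissibility ensures that $T_n(X)\subset Y$ and $T_n^*(X^*)\subset Z$.
\end{proof}

Thus (ii) can hold only for M-bases. There is also an obvious restriction on the matrix. We say that $A$ is \emph{proper} if
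\[
\sup_{n,k}|a_{nk}|<\infty,\qquad
\lim_{n\to\infty}a_{nk}=1\quad(k\ge0),\qquad
\sum_k|a_{nk}|<\infty\quad(n\ge0).
\]
An admissible matrix that satisfies any of (i)--(vi) is proper. Indeed, it satisfies (v), so $\sup_n\|(S_n^A)^*|_Z\|<\infty$, and we have $(S_n^A)^*\psi_k=a_{nk}\psi_k$ and $\|P_k\|\ge1$. For all other admissible matrices the six statements are false, and hence trivially equivalent. The proper matrices are the non-trivial methods of the introduction.

\subsection{A lemma on matrices}

On a sufficiently coarse scale, every proper matrix resembles the matrix of partial sums.

\begin{lemma}\label{L:sparse}
Let $A$ be proper, and let $p_k\ge1$ satisfy $\sum_k|a_{nk}|p_k<\infty$ for each $n$. Then there is a function $\rho:\ZZ^+\to\ZZ^+$ with the following property. Whenever $0=k_0<k_1<\cdots$ and $k_{r+1}\ge\rho(k_r)$ for all $r$, there exists for each $n$ an index $r$ such that
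\begin{equation}\label{E:sparse}
\sum_{k<k_r}|a_{nk}-1|p_k\le1
\quad\text{and}\quad
\sum_{k\ge k_{r+2}}|a_{nk}|p_k\le1.
\end{equation}
\end{lemma}

\begin{proof}
For each $m$, only finitely many $n$ satisfy $\sum_{k<m}|a_{nk}-1|p_k>1$. Choose $\rho(m)$ so that $\sum_{k\ge\rho(m)}|a_{nk}|p_k\le1$ for all these $n$. Given $(k_r)$ and $n$, let $r$ be the largest index for which the first inequality in \eqref{E:sparse} holds. It exists because $k_0=0$ and $\lim_k a_{nk}=0$. Then $n$ is one of the exceptional indices for $m=k_{r+1}$, and the second inequality follows from $k_{r+2}\ge\rho(k_{r+1})$.
\end{proof}

\section{Quasi-reflexive spaces}\label{S:quasi}

\subsection{The main theorem}

Recall that $X$ is \emph{quasi-reflexive} if $\dim(X^{**}/X)<\infty$.

\begin{theorem}\label{T:quasi}
Let $X$ be separable, and let $A$ be any proper matrix. The following are equivalent:
\begin{enumerate}[\normalfont(a)]
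\item $X$ is quasi-reflexive;
\item {\rm(i)--(v)} are equivalent for every M-basis of $X$ for which $A$ is admissible.
\end{enumerate}
In fact, if $X$ is not quasi-reflexive and $x_0\in X\setminus\{0\}$, then $X$ has an M-basis such that:
\begin{enumerate}[\normalfont(1)]
\item $\|P_k\|\le27$ for all $k$;
\item $(\psi_k)$ is a Schauder basis of $Z$, and $A$ satisfies {\rm(v)};
\item $x_0\notin\overline{\spn}\{P_kx_0:k\ge0\}$.
\end{enumerate}
\end{theorem}

By (3), no method sums the expansion of $x_0$, even one chosen for this particular vector. By (1), the failure is not caused by growth of $\|P_k\|$, the obstruction identified in the limitation theorem \cite[Theorem~3.2]{GMR}. We have not tried to optimize the constant.

The theorem will be deduced from the following construction.

\begin{proposition}\label{P:construction}
Let $X$ be separable and not quasi-reflexive, let $x_0\in X\setminus\{0\}$, and let $\rho:\ZZ^+\to\ZZ^+$. There exist an M-basis of $X$ satisfying {\rm(1)} and {\rm(3)} above, integers $0=k_0<k_1<\cdots$ with $k_{r+1}\ge\rho(k_r)$, and an absolute constant $C$, such that
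\begin{equation}\label{E:blocks}
\Bigl\|\sum_{k<k_r}P_k^*\phi+\sum_{k_r\le k<k_{r+1}}t_kP_k^*\phi\Bigr\|\le C\|\phi\|
\qquad(\phi\in Z,\ r\ge0,\ |t_k|\le1).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:quasi}]
Let $X$ be quasi-reflexive. It is classical that every total subspace $Z$ of $X^*$ is then norming (Dixmier and Petunin; see \cite[\S2]{Os}). Indeed, $Z^\perp\subset X^{**}$ meets $X$ only in $0$, so it is finite-dimensional. The sum $X+Z^\perp$ is therefore topologically direct, and $|x|_Z=\dist(x,Z^\perp)$ is equivalent to $\|x\|$. Now (b) follows from Theorem~\ref{T:equivalence}.

Suppose that $X$ is not quasi-reflexive. Take $\rho$ from Lemma~\ref{L:sparse} with $p_k=1$, and apply Proposition~\ref{P:construction}. By (1), $A$ is admissible. Taking $t_k\in\{0,1\}$ in \eqref{E:blocks} shows that $(\psi_k)$ is a Schauder basis of $Z$. Also, the second sum in \eqref{E:blocks} has norm at most $2C\|\phi\|$, so \eqref{E:sparse} gives
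\[
\|(S_n^A)^*|_Z\|\le C+4C\sup_{m,k}|a_{mk}|+54\qquad(n\ge0).
\]
Since $(S_n^A)^*\psi_k\to\psi_k$ for each $k$, statement (v) holds. By (3), statement (ii) does not, and so (b) fails.
\end{proof}

\subsection{Tools}

We use three standard results, valid for both real and complex scalars (see for example \cite{AK}).

\begin{itemize}
\item \emph{Helly's lemma.} If $D\subset X^*$ is finite-dimensional and $\epsilon>0$, then each $\ell\in D^*$ is evaluation at some $x\in X$ with $\|x\|\le\|\ell\|+\epsilon$.
\item \emph{The principle of local reflexivity,} applied to $X^*$. If $G\subset X^{***}$ and $\Gamma\subset X^{**}$ are finite-dimensional, then there is an injective linear map $L:G\to X^*$ with $\|L\|\le2$ and $\langle Lg,\gamma\rangle=\langle\gamma,g\rangle$ for all $g\in G$ and $\gamma\in\Gamma$.
\item \emph{Dvoretzky's theorem.} Every infinite-dimensional Banach space has subspaces of each finite dimension carrying an inner-product norm $|\cdot|$ with $|h|\le\|h\|\le2|h|$.
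\end{itemize}

We say that a subspace $F$ of a Banach space \emph{$2$-norms} a subspace $D$ of its dual if $\|d\|\le2\|d|_F\|$ for all $d\in D$. In that case
\begin{equation}\label{E:Mazur}
\|d\|\le2\|d+\phi\|\quad\text{and}\quad\|\phi\|\le3\|d+\phi\|\qquad(d\in D,\ \phi\in F^\perp).
\end{equation}
By compactness, every finite-dimensional $D$ is $2$-normed by a finite-dimensional $F$.

The construction rests on a simple observation. If $(f_n)_{n\ge1}$ is weak*-null, then a vector annihilated by $f_1+\eta,\ f_2-f_1,\ f_3-f_2,\dots$ is also annihilated by $\eta$, however small $\eta$ may be. When $X^{**}/X$ is infinite-dimensional, one basic sequence can accommodate infinitely many such chains, and a small perturbation then makes it total.

Triangular arrays of a related kind were used by Davis and Johnson \cite{DJ}. Step~1 below is Mazur's selection argument, and Step~2(a) is a variant of Markushevich's procedure. The idea of making an M-basis bounded by spreading each vector over a long block comes from Ovsepian and Pe\l czy\'nski \cite{OP}, and the use of Dvoretzky's theorem for this purpose from Pe\l czy\'nski \cite{Pe}.

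\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{P:construction}]
Fix $\phi_0\in X^*$ with $\langle x_0,\phi_0\rangle=1$. Let $(v_n)_{n\ge1}$ be a dense sequence in $X$, and let $(\chi_n)_{n\ge1}$ be a sequence in $X^*$ that separates points, each term of either sequence being repeated infinitely often.

\smallskip\noindent\emph{Step 1: a sequence in $X^{***}$.}
The annihilator $X^\perp\subset X^{***}$ is infinite-dimensional. We can therefore choose recursively unit vectors $g_1,g_2,\ldots\in X^\perp$ and finite-dimensional subspaces $\Gamma_1\subset\Gamma_2\subset\cdots$ of $X^{**}$ such that $\Gamma_n$ $2$-norms $G_n:=\spn\{g_1,\dots,g_n\}$ and $g_{n+1}$ annihilates $\Gamma_n$. By \eqref{E:Mazur}, the $g_i$ are linearly independent, and the natural projection $\pi_n$ of $\bigcup_mG_m$ onto $G_n$ has norm at most $2$. Put $\pi_0:=0$. The coefficients of any $g\in\bigcup_mG_m$ have modulus at most $4\|g\|$.

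\smallskip\noindent\emph{Step 2: an auxiliary biorthogonal system.}
We build a biorthogonal system in $X$ by adjoining finitely many pairs at a time. At each moment, $E$ and $D$ denote the spans of the vectors and of the functionals adjoined so far, and $P$ denotes the projection of $X$ onto $E$ along the common kernel of $D$. Note that $E^\perp\cap D=\{0\}$. Hence any finite linearly independent family in $E^\perp$ can be adjoined, together with suitable vectors annihilated by $D$.

We also construct finite-dimensional subspaces $F_1\subset F_1'\subset F_2\subset F_2'\subset\cdots$ of $X$, all containing $x_0$. Stage $n\ge1$ has three parts.

\smallskip
(a) Choose $v\notin E+\spn\{x_0\}$ with $\|v-v_n\|<1/n$. Put $y_{2n-1}:=v-Pv$, and let $\eta_{2n-1}\in X^*$ annihilate $E$ and $x_0$ and take the value $1$ at $v$. Adjoin this pair. Next choose $\chi\notin D+\spn\{\phi_0\}$ with $\|\chi-\chi_n\|<1/n$. Put $\eta_{2n}:=\chi-P^*\chi$, and let $y_{2n}\in X$ be annihilated by $D$ and $\phi_0$, with $\langle y_{2n},\chi\rangle=1$. Adjoin this pair too. We now have $v\in E$ and $\chi\in D$, and
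\begin{equation}\label{E:parity}
\langle x_0,\eta_{2n-1}\rangle=0,\qquad\langle y_{2n},\phi_0\rangle=0.
\end{equation}
Rescale the two new pairs $(y_i,\eta_i)$ so that $\|\eta_i\|=2^{-i}/48$.

\smallskip
(b) Choose $F_n$ large enough to contain $E$ and to $2$-norm $D$. Local reflexivity gives an injective map $L_n:G_n\to X^*$ with $\|L_n\|\le2$ and
\begin{equation}\label{E:L}
\langle L_ng,\gamma\rangle=\langle\gamma,g\rangle\qquad(g\in G_n,\ \gamma\in F_n+\Gamma_n).
\end{equation}
Since $G_n\subset X^\perp$, the range of $L_n$ annihilates $F_n$, and hence $E$. Adjoin the functionals $f_{n,i}:=L_ng_i$ $(1\le i\le n)$, together with suitable vectors $q_{n,i}$. Define
\[
\xi_{n,i}:=y_i-\sum_{m=i}^{n-1}q_{m,i}\qquad(1\le i\le n).
\]

\smallskip
(c) Choose integers $N_{n,1},\dots,N_{n,n}$ in turn, so that
\[
N_{n,i}\ge\max\{16,\ \|\xi_{n,i}\|^2,\ \rho(\nu)\},
\]
where $\nu$ is the sum of all the integers $N_{n',i'}$ chosen before $N_{n,i}$. Choose $F_n'$ large enough to contain $E$ and to $2$-norm $D':=D+\spn\{\phi_0\}$.

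The annihilator of $F_n'+\Gamma_n$ in $X^*$ has finite codimension. By Dvoretzky's theorem, it contains a subspace $H_n$ of dimension $\sum_i(N_{n,i}-1)$, with an inner product $(\cdot\mid\cdot)$, linear in the first variable, such that $|h|\le\|h\|\le2|h|$. Identify $H_n$ with the orthogonal sum over $i$ of the hyperplanes of coordinate sum zero in $\ell^2_{N_{n,i}}$. Projecting the unit vectors onto these hyperplanes, we obtain elements $h_{n,i,j}$ $(1\le i\le n,\ 1\le j\le N_{n,i})$ that span $H_n$ and satisfy
\begin{equation}\label{E:simplex}
\sum_jh_{n,i,j}=0,\qquad
(h_{n,i,j}\mid h_{n,i',j'})=\delta_{ii'}\bigl(\delta_{jj'}-N_{n,i}^{-1}\bigr).
\end{equation}
By \eqref{E:Mazur}, the functional $d+h\mapsto(h\mid h_{n,i,j})$ on $D'\oplus H_n$ has norm at most $3$. By Helly's lemma, it is evaluation at a vector of norm at most $4$. For fixed $i$, these functionals sum to zero, so we may subtract from the representing vectors their mean over $j$. This gives vectors $u_{n,i,j}\in X$, annihilated by $D$ and $\phi_0$, such that
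\begin{equation}\label{E:u}
\|u_{n,i,j}\|\le8,\qquad\sum_ju_{n,i,j}=0,\qquad
\langle u_{n,i,j},h\rangle=(h\mid h_{n,i,j})\quad(h\in H_n).
\end{equation}
Adjoin the pairs $(u_{n,i,j},\,h_{n,i,j}-h_{n,i,1})$ with $j\ge2$. The system remains biorthogonal, and now $E$ contains every $u_{n,i,j}$ and $D$ contains $H_n$. This ends stage $n$.

\smallskip
By (a), the resulting auxiliary system is an M-basis, and $\bigcup_nF_n$ is dense in $X$. As $\|f_{n,i}\|\le2$ and $f_{n,i}\in F_n^\perp$, it follows that
\begin{equation}\label{E:null}
\lim_{n\to\infty}\langle x,f_{n,i}\rangle=0\qquad(x\in X,\ i\ge1).
\end{equation}

\smallskip\noindent\emph{Step 3: the M-basis.}
Set $f_{i-1,i}:=-\eta_i$, and define
\[
\theta_{n,i}:=f_{n,i}-f_{n-1,i}\qquad(1\le i\le n).
\]
Then $\|\theta_{n,i}\|\le4$. For $m\ge i'-1$, the number $\langle\xi_{n,i},f_{m,i'}\rangle$ equals $-1$ if $i'=i$ and $m<n$, and equals $0$ otherwise. Hence $\langle\xi_{n,i},\theta_{m,i'}\rangle=\delta_{nm}\delta_{ii'}$. Define
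\[
e_{n,i,j}:=u_{n,i,j}+N_{n,i}^{-1/2}\xi_{n,i},\qquad
\psi_{n,i,j}:=h_{n,i,j}+N_{n,i}^{-1/2}\theta_{n,i}.
\]
The $\theta$'s annihilate the $u$'s, and $H_m$ annihilates the $\xi$'s and the $u_{n,i,j}$ with $n\ne m$. So, by \eqref{E:simplex} and \eqref{E:u}, these pairs form a biorthogonal system. Also $\|e_{n,i,j}\|\le9$ and $\|\psi_{n,i,j}\|\le3$, which gives (1).

Enumerate the pairs lexicographically as $(e_k,\psi_k)_{k\ge0}$. The pairs with a given $(n,i)$ form a block. Let $k_0<k_1<\cdots$ be the initial indices of the blocks. The choice of the $N_{n,i}$ ensures that $k_{r+1}\ge\rho(k_r)$.

Summing over $j$, we see that $\spn\{e_k\}$ contains every $\xi_{n,i}$. It therefore contains every $u_{n,i,j}$, as well as $y_i=\xi_{i,i}$ and $q_{n,i}=\xi_{n,i}-\xi_{n+1,i}$. Hence it is dense. Likewise, if $x$ is annihilated by every $\psi_k$, then it is annihilated by every $\theta_{n,i}$ and every $H_n$. Thus $\langle x,f_{n,i}\rangle$ is independent of $n\ge i-1$, and it vanishes by \eqref{E:null}. So all the functionals of the auxiliary system annihilate $x$, and $x=0$. We have shown that $(e_k,\psi_k)$ is an M-basis.

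\smallskip\noindent\emph{Step 4: the vector $x_0$.}
Since $x_0\in F_1$, it is annihilated by every $H_n$ and by every $f_{n,i}$ with $n\ge i$. By \eqref{E:parity}, we therefore have $\langle x_0,\psi_{n,i,j}\rangle=0$ unless $n=i$ and $i$ is even. In that case, $e_{i,i,j}=u_{i,i,j}+N_{i,i}^{-1/2}y_i$ is annihilated by $\phi_0$. Thus $\langle P_kx_0,\phi_0\rangle=0$ for all $k$, whereas $\langle x_0,\phi_0\rangle=1$. This proves (3).

\smallskip\noindent\emph{Step 5: the estimate \eqref{E:blocks}.}
It suffices to treat a finite sum $\phi=\sum\lambda_{n,i,j}\psi_{n,i,j}$. Put
\[
c_{n,i}:=N_{n,i}^{-1/2}\sum_j\lambda_{n,i,j},\qquad
b_n:=\sum_{i\le n}c_{n,i}g_i,\qquad
h_n:=\sum_{i,j}\lambda_{n,i,j}h_{n,i,j}.
\]
Let $\Delta_n:=L_n-L_{n-1}\pi_{n-1}:G_n\to X^*$, where $L_0:=0$. Then $\|\Delta_n\|\le6$. Also $\Delta_ng_i=\theta_{n,i}$ for $i<n$, and $\Delta_ng_n=\theta_{n,n}-\eta_n$. Hence
\[
\phi=w+\sum_ic_{i,i}\eta_i,
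\qquad\text{where}\quad w:=\sum_m(\Delta_mb_m+h_m).
\]
For $n\ge1$, set
\[
w_n:=\sum_{m<n}(\Delta_mb_m+h_m),\qquad
\tau_n:=\sum_{m\ge n}\bigl(L_m(b_m-\pi_mb_{m+1})+h_m\bigr),
\]
so that
\begin{equation}\label{E:split}
w-\tau_n=w_n-L_{n-1}\pi_{n-1}b_n.
\end{equation}
The right-hand side lies in the space $D$ that $F_n$ was chosen to $2$-norm, and $\tau_n\in F_n^\perp$. By \eqref{E:Mazur},
\[
\|w-\tau_n\|\le2\|w\|\quad\text{and}\quad\|\tau_n\|\le3\|w\|.
\]
The same argument with $F_n'$ gives $\|h_n+\tau_{n+1}\|\le3\|w\|$, whence $|h_n|\le6\|w\|$.

Now let $\gamma\in\Gamma_n$. For $m\ge n$, both $h_m$ and $g_{m+1}$ annihilate $\gamma$. So \eqref{E:L} yields
\[
\langle\tau_n,\gamma\rangle
=\sum_{m\ge n}\langle\gamma,b_m-\pi_mb_{m+1}\rangle
=\sum_{m\ge n}\langle\gamma,b_m-b_{m+1}\rangle
=\langle\gamma,b_n\rangle.
\]
Since $\Gamma_n$ $2$-norms $G_n$, we obtain, using \eqref{E:split} for the last inequality,
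\[
\|b_n\|\le6\|w\|,\qquad|c_{n,i}|\le24\|w\|,\qquad\|w_n\|\le26\|w\|.
\]
In particular $\sum_i|c_{i,i}|\|\eta_i\|\le\|w\|/2$, and so $\|w\|\le2\|\phi\|$.

Suppose that the block starting at $k_r$ corresponds to $(n,i)$. Then
\[
\sum_{k<k_r}P_k^*\phi=w_n+\Delta_n\pi_{i-1}b_n+h'+\sum_{m<n}c_{m,m}\eta_m,
\]
where $h'$ is the orthogonal projection of $h_n$ onto the span of the $h_{n,i',j}$ with $i'<i$. This has norm at most $(26+72+12+1)\|w\|=111\|w\|$.

Finally, by \eqref{E:simplex}, all scalars $\mu_j$ satisfy
\[
\sum_j|\mu_j|^2=\Bigl|N_{n,i}^{-1/2}\sum_j\mu_j\Bigr|^2+\Bigl|\sum_j\mu_jh_{n,i,j}\Bigr|^2.
\]
This shows that $\|\sum_j\mu_j\psi_{n,i,j}\|\le6(\sum_j|\mu_j|^2)^{1/2}$, and also that
\[
\sum_j|\lambda_{n,i,j}|^2\le|c_{n,i}|^2+|h_n|^2\le(25\|w\|)^2.
\]
The second sum in \eqref{E:blocks} therefore has norm at most $150\|w\|$. Thus \eqref{E:blocks} holds with $C=522$.
\end{proof}

\begin{remark}
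For this M-basis, the operators $T_n:=\sum_{k\le n}P_k$ satisfy the hypotheses of \cite[Theorem~2.1]{GMR}. Together with Theorem~\ref{T:operator}, this shows that, for separable $X$, weak*-sequential density can be weakened to weak*-density in that theorem exactly when $X$ is quasi-reflexive.
\end{remark}

\section{Spaces containing $\ell^1$}\label{S:l1}

In Theorem~\ref{T:quasi}, the sequence $(\psi_k)$ is a Schauder basis of $Z$, so a single M-basis serves for the partial sums and for the Ces\`aro and Abel means. For a general proper matrix, however, the M-basis depends on the matrix. We now determine when this dependence can be avoided.

\begin{theorem}\label{T:l1}
Let $X$ be separable. The following are equivalent:
\begin{enumerate}[\normalfont(a)]
\item $X$ has a complemented subspace isomorphic to $\ell^1$;
\item $X$ has an M-basis for which every admissible proper matrix satisfies {\rm(v)}, but no admissible matrix satisfies {\rm(ii)}.
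\end{enumerate}
\end{theorem}

We need two classical facts. If $X^*$ contains a copy of $c_0$, then $X$ contains a complemented copy of $\ell^1$ \cite{BP}. An unconditional basis $(\psi_k)$ of a space containing no copy of $c_0$ is boundedly complete, meaning that $\sum_k\lambda_k\psi_k$ converges whenever its partial sums are bounded \cite{Ja50}.

\begin{proof}
[(b)$\Rightarrow$(a)]: Take an M-basis as in (b), and suppose that (a) fails. Partial summation in any order is given by an admissible proper matrix, so $(\psi_k)$ is an unconditional basis of $Z$. By the facts above, it is boundedly complete.

Let $\phi$ be a weak*-limit of a net in the unit ball of $Z$. The partial sums of $\sum_k\langle e_k,\phi\rangle\psi_k$ are bounded by the basis constant, so they converge to an element of $Z$. This element agrees with $\phi$ on every $e_k$, and hence equals $\phi$. Thus the unit ball of $Z$ is weak*-closed, and by the Krein--\v Smulian theorem so is $Z$. As $Z$ is total, $Z=X^*$. By Theorem~\ref{T:equivalence}, the partial sums satisfy (ii), contrary to (b).

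\smallskip
[(a)$\Rightarrow$(b)]: Let $\Omega$ be the set of non-empty finite sequences of positive integers, and let $\Omega'$ consist of those of length at least $2$. For $t\in\Omega'$, let $t^-$ be $t$ with its last entry deleted. By (a), $X$ is isomorphic to $X':=X\oplus_1\ell^1(\Omega')$, so it suffices to work in $X'$.

Let $(d_t,d_t^*)_{t\in\Omega'}$ be the unit vectors and coordinate functionals of $\ell^1(\Omega')$. Let $(d_{(i)},d_{(i)}^*)_{i\ge1}$ be an M-basis of $X$, scaled so that $\|d_{(i)}^*\|=2^{-i}$. Define
\[
e_{(i)}:=d_{(i)},\qquad
e_t:=d_t+\tfrac12e_{t^-}\quad(t\in\Omega'),\qquad
\psi_t:=d_t^*-\tfrac12\sum_{s^-=t}d_s^*\quad(t\in\Omega),
\]
where the last sum converges weak*. The coefficient of $d_s$ in $e_t$ is $2^{|s|-|t|}$ if $s$ is an initial segment of $t$, and is $0$ otherwise; here $|\cdot|$ denotes length. It follows that $(e_t,\psi_t)$ is biorthogonal. The $e_t$ have the same span as the $d_t$, which is dense. If every $\psi_t$ annihilates $x$, then
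\[
\sum_{t\in\Omega'}|\langle x,d_t^*\rangle|\le\tfrac12\sum_{s\in\Omega'}|\langle x,d_s^*\rangle|.
\]
So $\langle x,d_t^*\rangle=0$ for $t\in\Omega'$, then for all $t\in\Omega$, and $x=0$. Thus, in any enumeration, we have an M-basis.

A finite sum $\phi=\sum_t\lambda_t\psi_t$ has norm at most $\max|\lambda_t|$ on $X$, and takes the value $\lambda_s-\lambda_{s^-}/2$ at $d_s$ for $s\in\Omega'$. For each $t$ there is an $s$ with $s^-=t$ and $\lambda_s=0$. Hence
\[
\tfrac12\max|\lambda_t|\le\|\phi\|\le\tfrac32\max|\lambda_t|.
\]
Every admissible proper matrix therefore satisfies (v). On the other hand, $|e_{(i)}|_Z\le2$, while $\|e_{(i)}\|\ge2^i$. So $Z$ is not norming, and by Theorem~\ref{T:equivalence} no admissible matrix satisfies (ii).
\end{proof}

\section{Reflexive spaces}\label{S:reflexive}

We turn to statement (vi), and show that reflexivity is the exact hypothesis for each individual method.

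\begin{theorem}\label{T:reflexive}
Let $A$ be a matrix that is admissible and satisfies {\rm(ii)} for at least one biorthogonal system in $X$. The following are equivalent:
\begin{enumerate}[\normalfont(a)]
\item $X$ is reflexive;
\item {\rm(ii)} and {\rm(vi)} are equivalent for every biorthogonal system in $X$ for which $A$ is admissible.
\end{enumerate}
\end{theorem}

\begin{remark}
When $A$ is the matrix of partial sums, the implication (b)$\Rightarrow$(a) is Zippin's theorem \cite{Zi} that a space with a basis is reflexive if all its bases are shrinking. Woods \cite{Wo} proved an analogue for M-bases, with no summability requirement. The sequences $(v_j)$ and $(\phi_j)$ below are of the kind used by James \cite{Ja64} to characterize non-reflexivity.
\end{remark}

\begin{proof}
By Theorem~\ref{T:equivalence}, (vi) always implies (ii). Conversely, (ii) implies (v) and that $Z$ is total. If $X$ is reflexive, then $Z=X^*$, and (vi) follows. Thus (a) implies (b).

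Now let $X$ be non-reflexive, and let $(e_k,\psi_k)$ be a system for which $A$ satisfies (ii). Since $(S_n^A)^*(X^*)\subset Z$, statement (vi) fails if $Z\ne X^*$. We may therefore assume that $Z=X^*$, and we shall modify the system.

Let $X_0:=\spn\{e_k:k\ge0\}$, which is dense in $X$. Fix $\Phi\in X^{**}$ with $\dist(\Phi,X)>1$, and put $M:=\|\Phi\|+1$. For each $m$, the functional $\Phi$ has norm greater than $1$ on the annihilator of $\{e_k:k<m\}$, and $\spn\{\psi_k:k\ge m\}$ is dense in this annihilator. Also, there is $v\in X_0$ with $\|v\|\le M$ that agrees with $\Phi$ on $\{\psi_k:k<m\}$: use Helly's lemma, approximate from $X_0$, and correct the first $m$ coefficients.

Take $\rho$ from Lemma~\ref{L:sparse} with $p_k=\|P_k\|$. Using the two preceding observations alternately, we choose $0=k_0<k_1<\cdots$ with $k_{r+1}\ge\rho(k_r)$, and $\phi_j,v_j$ $(j\ge0)$, such that
\begin{align*}
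&\phi_j\in\spn\{\psi_k:k_{2j}\le k<k_{2j+1}\},&&\|\phi_j\|\le1,&&\langle\phi_j,\Phi\rangle=1,\\
&v_j\in\spn\{e_k:k<k_{2j+2}\},&&\|v_j\|\le M,&&\langle v_j,\psi_k\rangle=\langle\psi_k,\Phi\rangle\quad(k<k_{2j+1}).
\end{align*}
Thus $\langle v_j,\phi_i\rangle$ is $1$ for $i\le j$ and $0$ for $i>j$. Put $v_{-1}:=0$, $k_{-1}:=0$ and $u_j:=v_j-v_{j-1}$. Then $\langle u_j,\phi_i\rangle=\delta_{ij}$, and the coefficients of $u_j$ are supported in $[k_{2j-1},k_{2j+2})$.

Define linear maps $U,V:X_0\to X_0$ by
\[
Ux:=x+\sum_{j\ge0}\langle x,\phi_{j+1}\rangle v_j,\qquad
Vx:=x-\sum_{j\ge0}\langle x,\phi_{j+1}\rangle u_j.
\]
We have $Uu_j=v_j$ and $Vv_j=u_j$, from which $UV=VU=I$. Set
\[
e_k':=Ue_k,\qquad\psi_k':=\psi_k-\sum_j\langle u_j,\psi_k\rangle\phi_{j+1}.
\]
Since $\psi_k'=\psi_k\circ V$ on $X_0$, this is a biorthogonal system, and $\spn\{e_k'\}=X_0$. At most one $j$ contributes to $e_k'$, and at most two to $\psi_k'$. The associated projections therefore satisfy
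\begin{equation}\label{E:Pprime}
\|P_k'\|\le C_1\|P_k\|,\qquad C_1:=(1+M)(1+4M).
\end{equation}
In particular, $A$ is admissible for the new system. Moreover,
\[
\langle\psi_k',\Phi\rangle=\langle\psi_k,\Phi\rangle-\lim_j\langle v_j,\psi_k\rangle=0\qquad(k\ge0).
\]
So the closed span of the $\psi_k'$ is not $X^*$, and (vi) fails for the new system. To prove that (ii) holds for it, we need only show that the operators $S_n':=\sum_ka_{nk}P_k'$ are uniformly bounded.

Given $n$, choose $r$ as in \eqref{E:sparse}. Let
\[
T:=\sum_{k<k_r}P_k+\sum_{k_r\le k<k_{r+2}}a_{nk}P_k,
\]
and define $T'$ likewise with $P_k'$ in place of $P_k$. By \eqref{E:sparse} and \eqref{E:Pprime}, we have $\|T\|\le\|S_n^A\|+2$ and $\|S_n'-T'\|\le2C_1$. On $X_0$ we have $T'=UTV$, so
\[
T'x-Tx=U(TV-VT)x
=\sum_j\bigl(\langle Tx,\phi_{j+1}\rangle v_j-\langle x,\phi_{j+1}\rangle UTu_j\bigr).
\]
The $j$-th term vanishes if the diagonal entries of $T$ are constant on $[k_{2j-1},k_{2j+3})$. This is so unless $r-3<2j<r+3$, which leaves at most three terms. Since $\langle Tu_j,\phi_i\rangle=0$ for $i\ne j$, we have $\|UTu_j\|\le2M(1+M)\|T\|$. Hence $\|T'\|\le C_2\|T\|$, with $C_2$ depending only on $M$. As $\sup_n\|S_n^A\|<\infty$, we conclude that $\sup_n\|S_n'\|<\infty$.
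\end{proof}

\section{Applications}\label{S:applications}

\subsection{Basic sequences}

The coefficient functionals of a Schauder basis always form a basic sequence. Theorem~\ref{T:quasi} shows how far the converse is from being true.

\begin{corollary}
A separable Banach space has an M-basis whose functionals form a basic sequence if and only if it has a Schauder basis or is not quasi-reflexive.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:quasi} to the matrix of partial sums. For this matrix, (ii) says that $(e_k)$ is a Schauder basis, and (v) says that $(\psi_k)$ is a basic sequence.
\end{proof}

In particular, such an M-basis exists in every closed infinite-dimensional subspace of $c_0$, including those without the approximation property.

\subsection{Spaces of holomorphic functions}

By a holomorphic function space we mean a Banach space of holomorphic functions on $\DD$ in which norm convergence implies locally uniform convergence. If it contains the polynomials as a dense subspace, then the monomials and the Taylor coefficient functionals form an M-basis.

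\begin{corollary}
Let $X$ be a separable complex Banach space, and let $A$ be a proper matrix.
\begin{enumerate}[\normalfont(1)]
\item If $X$ is a quasi-reflexive holomorphic function space with dense polynomials, and $A$ is admissible, then {\rm(i)--(v)} are equivalent for Taylor series in $X$.
\item If $X$ is not quasi-reflexive, then it is isometric to a holomorphic function space with dense polynomials and with $\|z^k\|=1$ for all $k$, in which $A$ is admissible and satisfies {\rm(v)}, although some function lies outside the closed span of its Taylor partial sums.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a special case of Theorem~\ref{T:quasi}. For (2), take the M-basis provided by that theorem, scaled so that $\|e_k\|=1$ and $\|\psi_k\|\le27$. Following the idea of \cite{MR}, define
\[
(Jx)(z):=\sum_{k\ge0}\langle x,\psi_k\rangle z^k\qquad(x\in X,\ z\in\DD).
\]
Then $J$ is injective, $Je_k=z^k$, and $|(Jx)(z)|\le27\|x\|/(1-|z|)$. The space $J(X)$, with norm $\|Jx\|:=\|x\|$, and the function $Jx_0$ have the required properties.
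\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
F. Albiac and N. J. Kalton, \emph{Topics in Banach Space Theory}, 2nd ed., Graduate Texts in Mathematics 233, Springer, 2016.

\bibitem{BP}
C. Bessaga and A. Pe\l czy\'nski, On bases and unconditional convergence of series in Banach spaces, \emph{Studia Math.} 17 (1958), 151--164.

\bibitem{DJ}
W. J. Davis and W. B. Johnson, Basic sequences and norming subspaces in non-quasi-reflexive Banach spaces, \emph{Israel J. Math.} 14 (1973), 353--367.

\bibitem{DL}
W. J. Davis and J. Lindenstrauss, On total nonnorming subspaces, \emph{Proc. Amer. Math. Soc.} 31 (1972), 109--111.

\bibitem{GMR}
S. Ghara, J. Mashreghi and T. Ransford, Summability and duality, \emph{Publ. Mat.} 68 (2024); arXiv:2302.06720.

\bibitem{HR}
P. H\'ajek and T. Russo, Norming Markushevich bases: recent results and open problems, arXiv:2402.18442.

\bibitem{Ja50}
R. C. James, Bases and reflexivity of Banach spaces, \emph{Ann. of Math.} (2) 52 (1950), 518--527.

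\bibitem{Ja64}
R. C. James, Weak compactness and reflexivity, \emph{Israel J. Math.} 2 (1964), 101--119.

\bibitem{MR}
J. Mashreghi and T. Ransford, Linear polynomial approximation schemes in Banach holomorphic function spaces, \emph{Anal. Math. Phys.} 9 (2019), 899--905.

\bibitem{Os}
M. I. Ostrovskii, Weak* sequential closures in Banach space theory and their applications, arXiv:math/0203139.

\bibitem{OP}
R. I. Ovsepian and A. Pe\l czy\'nski, On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$, \emph{Studia Math.} 54 (1975), 149--159.

\bibitem{Pe}
A. Pe\l czy\'nski, All separable Banach spaces admit for every $\varepsilon>0$ fundamental total and bounded by $1+\varepsilon$ biorthogonal sequences, \emph{Studia Math.} 55 (1976), 295--304.

\bibitem{Ra}
T. Ransford, A pathological de Branges--Rovnyak space, arXiv:2606.09807.

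\bibitem{Wo}
P. C. Woods, Markuschevich bases and semireflexivity, \emph{Proc. Amer. Math. Soc.} 37 (1973), 217--220.

\bibitem{Zi}
M. Zippin, A remark on bases and reflexivity in Banach spaces, \emph{Israel J. Math.} 6 (1968), 74--79.

\end{thebibliography}

\end{document}
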